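\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\def\Om{\Omega}
\def\Sg{\Sigma}
\def\hS{\hat{\Sigma}}
\def\bH{\partial H}
\def\cH{\overline{H}}
\def\T{{\bf T}}
\def\R{{\bf R}}
\def\Cn{C^{(n)}}
\def\e{\varepsilon}

\begin{document}

\title[Typical Holes and Finite Type]
{When is the Typical Exclusion Subshift of Finite Type?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We remove a polyhedral hole from a basic set of an Axiom A diffeomorphism and
study the subshift coding the nonwandering orbits which avoid it. Bundfuss,
Kr\"uger and Troubetzkoy conjectured that this subshift is typically of finite
type. We prove that for $C^2$ surface diffeomorphisms the conjecture holds if and
only if the basic set has Hausdorff dimension at most one. In all dimensions it
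fails for every nontrivial $C^2$ attractor, and for $C^2$ Anosov diffeomorphisms
of tori the typical small hole gives a subshift which is not even sofic.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Lambda$ be a basic set of an Axiom A diffeomorphism $f$ of an
$s$--dimensional manifold, coded by means of a Markov partition. An open set $H$,
the hole, determines the set of orbits in $\Lambda$ which never enter it. The
nonwandering part $\Om_H$ of this set is coded by a subshift $\Sg_H$, the
exclusion subshift. Is $\Sg_H$ a subshift of finite type (SFT) when the hole is
chosen at random? If it is not, what kind of subshift is it?

Bundfuss, Kr\"uger and Troubetzkoy \cite{BKT} showed that $\Sg_H$ is typically a
SFT in three situations: on surfaces for holes which are generic in the Hausdorff
metric, on surfaces for holes bounded by stable and unstable curves, and in any
dimension for polyhedral holes which are so large that $\dim_H\Om_H\le1$. Their
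paper ends with the conjecture that largeness is not needed, that is, that the
polyhedral holes giving a SFT have full measure and contain an open dense set.

Our main result decides this conjecture for every basic set of a $C^2$ surface
diffeomorphism: it is true if $\dim_H\Lambda\le1$ and false if $\dim_H\Lambda>1$
(Theorem \ref{surface}). In arbitrary dimension it is true if $\dim_H\Lambda<1$
and false for all nontrivial $C^2$ attractors and repellers (Theorems \ref{small}
and \ref{attractor}). No genericity assumption is made on $f$. The starting point
is an alternative which is valid for all basic sets (Theorem \ref{alternative}).
For a typical convex polyhedron either $\bH$ misses $\Om_H$ and $\Sg_H$ is a SFT,
or $\bH$ meets $\Om_H$ and $\Sg_H$ is not sofic. In both cases each transitive
component which contains a periodic point is coded.

We then turn to Anosov diffeomorphisms of tori, where both halves of the
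conjecture fail. On $\T^2$ there are open sets of polygons none of which gives a
sofic subshift, and the proportion of sofic holes tends to zero with their size
(Corollary \ref{proportion}). On $\T^s$ with $s\ge3$ the boundary of \emph{every}
small hole, whatever its shape, meets $\Om_H$ (Theorem \ref{high}). It follows
that the genericity theorem of \cite{BKT} for the Hausdorff metric does not extend
to any higher dimension. The cases which remain open are listed at the end of the
paper.

Most later work on the symbolic dynamics of holes is one dimensional, and there
finite type is typical; see for example Alcaraz Barrera \cite{AB}. Clark, Hare and
Sidorov \cite{CHS} studied the size of the surviving set for convex holes in the
baker's map, and Demers and Wright \cite{DW} the dependence of the escape rate on
the hole. We know of no earlier answer to the conjecture. The closest results come
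from dynamical Markov and Lagrange spectra. Moreira and Roma\~na \cite{MR} and
Lima and Moreira \cite{LM}, using the theory of stable intersections \cite{MY},
found intervals in these spectra and a transition at dimension one. In our
language these are intervals of $t$ for which the boundary of the hole $\{g>t\}$
carries a surviving point, for a generic horseshoe and a generic smooth function
$g$. Section \ref{secD} uses the projection argument of \cite{BKT} together with
a construction in the spirit of Urba\'nski's work on nondense orbits \cite{U}. The
proof on $\T^2$ is a form of Schmidt's game \cite{S}, and the phenomenon is that
of Newhouse's thick Cantor sets \cite{N}. On higher dimensional tori we push
curves off a ball as Hancock \cite{H} and Przytycki \cite{Pr} did. The fact that
such curves obstruct local maximality appears in the work of Ma\~n\'e \cite{Me}
and da Luz \cite{dL}.

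\section{Definitions}\label{def}

Throughout, $M$ is the flat torus $\T^s$ or an open subset of $\R^s$, $s\ge2$,
and $f$ is a $C^1$ diffeomorphism defined on $M$. The set $\Lambda\subset M$ is an
infinite \emph{basic set}: it is compact, invariant, hyperbolic, transitive and
locally maximal. The nonwandering set of an Axiom A diffeomorphism is a finite
disjoint union of such sets and periodic orbits, and these can be treated one at a
time.

We use the following standard facts \cite{B,KH}. The map $f|_\Lambda$ is
expansive. For each $\delta>0$ there is an $\e>0$ such that every periodic
$\e$--pseudo-orbit in $\Lambda$ is $\delta$--shadowed by a periodic orbit in
$\Lambda$. A Markov partition of small diameter gives an irreducible one step SFT
$(\hS,\sigma)$ and a finite-to-one factor map $\pi:\hS\to\Lambda$. We write
$[a]_m:=\{b\in\hS: b_i=a_i \text{ for } |i|\le m\}$. There are constants $C$ and
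$\beta<1$ with $\operatorname{diam}\pi[a]_m\le C\beta^m$.

A \emph{hole} is a nonempty open set $H$ with compact closure in $M$. Let
$\Om_H^*$ be the set of $x\in\Lambda$ with $f^kx\notin H$ for all $k\in{\bf Z}$,
let $\Om_H$ be the nonwandering set of $f|_{\Om_H^*}$, and let
$\Sg_H:=\pi^{-1}\Om_H$. We call a point \emph{free} if the closure of its orbit is
disjoint from $\cH$. Limits of free periodic points belong to
$\Om_H$.\footnote{In \cite{BKT} the codes of points of $\bH$ which cannot be
approximated from outside $\cH$ are discarded. This does not affect our results,
since the points of $\bH$ whose codes we use are limits of free periodic points.}

A subshift is \emph{sofic} if it is the set of label sequences of the bi-infinite
paths in a finite labeled graph. Thus $\hS$ has only countably many sofic
subshifts. A subshift is \emph{transitive} if it has a dense forward orbit, and a
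\emph{transitive component} is a maximal transitive subshift. As in \cite{BKT}, a
subshift is \emph{coded} if it is the closure of an increasing union of
irreducible SFTs.

For $n\ge s+1$ let $\Cn\subset(\R^s)^n$ consist of the $n$--tuples in general
position which are the vertices of their convex hull. We require that the hull
lies in $M$, or projects injectively to $M$ if $M=\T^s$, and we identify a tuple
with the interior of its hull. The set $\Cn$ is open and carries Lebesgue measure.
Each face of $H\in\Cn$ is spanned by $s$ vertices, and the map sending $H$ to the
hyperplane of a given face is locally a submersion. We write $H\Subset H'$ if
$\cH\subset H'$; this is an open condition on the pair $(H,H')$.

\section{Typically $\Sg_H$ is of finite type or not sofic}

\subsection{Free periodic points}

The last assertion of the next lemma is the criterion of \cite[Lemma 5.1]{BKT}.

\begin{lemma}\label{closing}
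Let $H$ be a hole.
\begin{enumerate}
\item Each point of $\Om_H$ is a limit of periodic points whose orbits lie in
arbitrarily small neighborhoods of $\Om_H^*$.
\item A free point of $\Lambda$ which is homoclinic to a periodic orbit is a limit
of free periodic points.
\item If $\bH\cap\Om_H=\emptyset$ and periodic points are dense in $\Om_H$, then
$\Sg_H$ is a SFT. In particular $\Sg_H$ is a SFT if $\bH\cap\Om^*_H=\emptyset$.
\end{enumerate}
\end{lemma}

\begin{proof}
For 1) shadow an orbit segment in $\Om_H^*$ which starts and ends near the given
point. For 2) shadow a long segment of the homoclinic orbit which starts and ends
near the same periodic point.

In 3) the compact sets $\Om_H$ and $\cH$ are disjoint. We claim that for small
$\e$ every $x\in\Lambda$ whose orbit stays within $\e$ of $\Om_H$ belongs to
$\Om_H$. Choose periodic points $p_k\in\Om_H$ within $2\e$ of $f^kx$. Then
$d(fp_k,p_{k+1})\le C\e$. There is also a $C\e$--pseudo-orbit leading back from
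$p_{k+1}$ to $p_k$: go around the orbit of $p_{k+1}$, land on $fp_k$ in place of
$p_{k+1}$, and continue to $p_k$. Hence $p_{-m},\dots,p_m$ is part of a periodic
$C\e$--pseudo-orbit in $\Om_H$. If $\e$ is small, the periodic point which shadows
it is free, and by expansivity it tends to $x$ as $m\to\infty$. This proves the
claim. Consequently, for large $m$, a sequence belongs to $\Sg_H$ as soon as all
its blocks of length $2m+1$ occur in $\Sg_H$.

If $\bH\cap\Om^*_H=\emptyset$, the periodic points given by 1) are eventually
free, so periodic points are dense in $\Om_H$.
\end{proof}

\subsection{Typical convex holes}

Call a property of holes in $\Cn$ \emph{hereditary} if it passes from $H'$ to
every $H\Subset H'$.

\begin{lemma}\label{hereditary}
For each hereditary property there is a closed null set $E\subset\Cn$ such that,
whenever $H\notin E$ has the property, some $H'\Supset H$ has it too.
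\end{lemma}

\begin{proof}
Let $\mathcal A$ be the set of holes with the property and $E:=\partial\mathcal A$.
Let $H_t$ be the dilation of $H$ by the factor $t$ about the barycenter of its
vertices, so that $H_t\Subset H_{t'}$ for $t<t'$. If $H\in\mathcal A\setminus E$
then $H_t\in\mathcal A$ for some $t>1$.

Suppose $H_t$ and $H_{t'}$ both lie in $E$, with $t<t'$. Then there are holes
$G\notin\mathcal A$ near $H_t$ and $G'\in\mathcal A$ near $H_{t'}$ with
$G\Subset G'$, which is impossible. So $E$ meets each ray $\{H_t\}$ at most once,
and it is null by Fubini's theorem.
\end{proof}

\begin{theorem}\label{alternative}
For every $n\ge s+1$ there is a residual subset of $\Cn$ of full measure on which
the following statements hold.
\begin{enumerate}
\item Free periodic points are dense in $\Om_H$.
\item If $\bH\cap\Om_H=\emptyset$ then $\Sg_H$ is a SFT. Otherwise $\Sg_H$ is not
sofic.
\item Each transitive component of $\Sg_H$ which contains a periodic point is
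coded.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $U$ run over a countable base of $\Lambda$, $S$ over the sofic subshifts of
$\hS$, $a$ over the periodic sequences and $Z$ over the cylinders. The following
countably many properties of $H$ are hereditary:
\begin{itemize}
\item[(i)] $\Om_H$ meets $U$;
\item[(ii)] $H$ is disjoint from $\pi(S)$;
\item[(iii)] some transitive subshift of $\pi^{-1}\Om^*_H$ contains $a$ and meets
$Z$.
\end{itemize}
A closed null set is nowhere dense, so it suffices to consider holes $H$ outside
all the corresponding sets $E$.

If $\Om_H$ meets $U$, then so does $\Om_{H'}$ for some $H'\Supset H$. Since
$\Om^*_{H'}$ is disjoint from $\cH$, Lemma \ref{closing}(1) gives a periodic point
in $U$ which is free for $H$. This proves 1).

The first half of 2) now follows from Lemma \ref{closing}(3). If $\Sg_H$ is sofic,
then $H$ has property (ii) with $S=\Sg_H$. So some $H'\Supset H$ is disjoint from
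$\Om_H$, and therefore so is $\bH$.

For 3) let $T$ be a transitive component containing the periodic sequence $a$. The
sets
$$X_m:=\{b\in\hS:\ \pi[\sigma^kb]_m\cap\cH=\emptyset\text{ for all }k\}$$
form an increasing sequence of SFTs. If the cylinder $Z$ meets $T$, then by (iii)
there are a hole $H'\Supset H$ and a transitive subshift
$T'\subset\pi^{-1}\Om^*_{H'}$ which contains $a$ and meets $Z$. For large $m$ we
have $T'\subset X_m$, and thus $T'$ lies in the irreducible component $S_m$ of
$X_m$ which contains $a$. The subshift $S_\infty:=\overline{\bigcup S_m}$ is coded
and transitive. It lies in $\Sg_H$, because the periodic points of $S_m$ are dense
in $S_m$ and project to free points. It meets every cylinder which meets $T$, so
it contains $T$. By maximality $T=S_\infty$.
\end{proof}

\noindent
Remark: by 2), the sufficient condition that the boundary carries no surviving
nonwandering orbit is typically necessary as well. Part 3) should be compared with
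\cite[Theorem 4.1]{BKT}, where free periodic points are assumed to be dense in the
component.

\section{The critical dimension is one}\label{secD}

\subsection{Basic sets of small dimension}

The proof of the next theorem is the argument of \cite[Theorem 5.5]{BKT}, applied
to a countable family of balls. We write $\mathcal H^d$ for $d$--dimensional
Hausdorff measure.

\begin{theorem}\label{small}
Suppose $\mathcal H^1(X)=0$ for every closed invariant set $X\subsetneq\Lambda$,
as is the case if $\dim_H\Lambda<1$. Then for every $n\ge s+1$ the set of
$H\in\Cn$ for which $\Sg_H$ is a SFT has full measure and contains an open dense
set.
\end{theorem}

\begin{proof}
If $H$ misses $\Lambda$ then $\Sg_H=\hS$. The holes which meet $\Lambda$ form an
open set, and it suffices to show that within it the condition
$\bH\cap\Om_H^*=\emptyset$ is open and holds almost everywhere.

Let $H_j\to H$ and $x_j\in\bH_j\cap\Om^*_{H_j}$. A limit point $x$ of the $x_j$
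lies in $\bH$. If $f^kx\in H$, then $f^kx_j\in H_j$ for some large $j$, which is
excluded. So $x\in\Om_H^*$, and the condition is open.

Let $B$ run over the balls of a countable base which meet $\Lambda$. Each
$\Om_B^*$ has zero length, hence so do its orthogonal projections to lines. Thus
almost every hyperplane misses all the sets $\Om_B^*$, and for almost every $H$ so
does $\bH$. If $H$ meets $\Lambda$ it contains one of the balls $B$, and then
$\Om_H^*\subset\Om_B^*$.
\end{proof}

\noindent
Remark: convexity played no role here. The theorem holds for any open family of
polyhedra with simplicial faces, parametrized by their vertices, and in particular
for arbitrary simple polygons.

\subsection{Basic sets of large dimension}

A probability measure $\mu$ on $\hS$, not necessarily invariant, is called
\emph{doubling} if there is a $c>0$ with $\mu[a]_{m+1}\ge c\,\mu[a]_m>0$ for all
$a\in\hS$ and $m\ge0$. Gibbs states of H\"older potentials are doubling. In this
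subsection we assume that there are a doubling measure $\mu$ and constants $C$ and
$t>1$ such that
\begin{equation}\label{frostman}
\pi_*\mu(B(x,r))\le Cr^t\quad\text{for all } x \text{ and } r>0.
\end{equation}
The difficulty is that a point on the boundary of a hole will usually fall into
the hole at some other time. We first find a large set of points for which this
does not happen.

\begin{lemma}\label{noreturn}
Every open set $U$ which meets $\Lambda$ contains an open set $V$ and a compact
set $Y\subset V\cap\Lambda$ with $\dim_HY>1$, such that each point of $Y$ is a
limit of periodic points $p\in V$ whose orbit meets $V$ only in $p$.
\end{lemma}

\begin{proof}
Choose a nonperiodic point $z\in U\cap\Lambda$ which is homoclinic to a periodic
orbit. Then $\delta:=\inf_{k\ne0}d(z,f^kz)>0$. Let $b^1,\dots,b^e$ be the codes of
$z$ and let $q$ be the number of symbols. Fix $m\ge q$ so large that
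\begin{equation}\label{m}
\operatorname{diam}\pi[a]_m<\frac\delta2\ \text{ for all }a,\qquad
10em(1-c)^{\lfloor m/q\rfloor}\le\frac12,
\end{equation}
and that $t':=t-\log2/(m\log\beta^{-1})>1$. Let $F$ be the set of words of length
$m$ which occur in some $b^i$ between the coordinates $-2m$ and $2m$. There are at
most $5em$ of them. Let $V\subset U$ be a ball around $z$ of radius less than
$\delta/2$ such that $\pi^{-1}V\subset\bigcup_i[b^i]_{2m}$. Choose $l_0\ge2m$ with
$\pi[b^1]_{l_0}\subset V$ and put $l_j:=l_0+jm$. Let $K$ be the set of
$a\in[b^1]_{l_0}$ for which none of the blocks
\begin{equation}\label{blocks}
a_{l_j+1}\dots a_{l_{j+1}},\qquad a_{-l_{j+1}}\dots a_{-l_j-1}\qquad(j\ge0)
\end{equation}
belongs to $F$, and let $Y:=\pi(K)$.

We first estimate the dimension. Since $\hS$ is irreducible and infinite, among
any $q$ consecutive symbols of a sequence there is one with at least two
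successors. If such a symbol stands at the coordinate $l$, then conditionally on
the coordinates $-l,\dots,l$ any prescribed next symbol has probability at most
$1-c$. The same holds for predecessors. Hence, conditionally on a cylinder
$[a]_{l_j}$, either of the blocks \eqref{blocks} equals a prescribed word with
probability at most $(1-c)^{\lfloor m/q\rfloor}$. By \eqref{m}, both blocks avoid
$F$ with conditional probability at least $1/2$.

Define a probability measure $\nu$ on $K$ by dividing the mass of each permitted
cylinder $[a]_{l_j}$ among its permitted subcylinders $[a']_{l_{j+1}}$ in
proportion to $\mu$. Then $\nu[a]_{l_j}\le C2^j\mu[a]_{l_j}$. Given a small $r$,
let $j$ be the least integer for which the bound $C\beta^{l_j}$ on the diameter of
$\pi[a]_{l_j}$ is less than $r$. Summing over the cylinders whose images meet
$B(x,r)$ we get
$$\pi_*\nu(B(x,r))\le C2^j\pi_*\mu(B(x,2r))\le C'r^{t'}.$$
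By the mass distribution principle $\dim_HY\ge t'>1$.

Now let $a\in K$ and $j\ge1$. Append to $a_{-l_j}\dots a_{l_j}$ a connecting word
of length $h\le q$, so that the result can be repeated to give a periodic sequence
$a^j\in[a]_{l_j}$. Then $\pi a^j\in V$ and $\pi a^j\to\pi a$. Consider $k\neq0$
with $-l_j\le k\le l_j+h$. If $|k|\le l_0-m$, then
$\sigma^ka^j\in[\sigma^kb^1]_m$, so $f^k\pi a^j$ is within $\delta/2$ of $f^kz$
and lies outside $V$. For the other values of $k$ the coordinates
$k-2m,\dots,k+2m$ of $a^j$ contain one of the blocks \eqref{blocks}. This block is
not in $F$, so $\sigma^ka^j\notin\bigcup_i[b^i]_{2m}$, and again
$f^k\pi a^j\notin V$.
\end{proof}

\begin{theorem}\label{large}
Suppose that a doubling measure satisfies \eqref{frostman} with $t>1$. Then for
every $n\ge s+1$ and every open set $U$ which meets $\Lambda$ there is a set of
positive measure of holes $H\in\Cn$, contained in $U$, for which $\Sg_H$ is not
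sofic.
\end{theorem}

\begin{proof}
Take $V$ and $Y$ from Lemma \ref{noreturn}. By compactness there is a $y_0\in Y$
such that $Y_\rho:=Y\cap\overline{B(y_0,\rho)}$ has dimension greater than one for
all $\rho>0$. By the Marstrand--Mattila theorem \cite[Chapter 9]{Ma}, a compact
set of dimension greater than one projects onto a set of positive length in almost
every line through the origin. So the hyperplanes which meet $Y_\rho$ have
positive measure. Let $P$ be one of them such that they have positive measure in
every neighborhood of $P$.

If $\rho$ is small, a similar copy $H_0$ of a fixed element of $\Cn$ has its
closure in $V$ and a face containing $P\cap B(y_0,2\rho)$. For $H$ near $H_0$ we
still have $\cH\subset V$, and the corresponding face contains the intersection of
its hyperplane with $\overline{B(y_0,\rho)}$. By the submersion property, the
holes with $\cH\subset V$ and $\bH\cap Y\ne\emptyset$ have positive measure.

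For such a hole every point of $Y\setminus\cH$ is a limit of free periodic points.
For $W$ in a countable base of $M$, the property $Y\cap W\not\subset H$ is
hereditary. Lemma \ref{hereditary} therefore shows that for almost every $H$ each
point of $\bH\cap Y$ is a limit of points of $Y\setminus\cH$. Thus
$\bH\cap\Om_H\neq\emptyset$ for a set of holes of positive measure, and Theorem
\ref{alternative} applies.
\end{proof}

\subsection{Surfaces and attractors}

\begin{theorem}\label{surface}
Let $s=2$, let $f$ be $C^2$ and let $n\ge3$.
\begin{enumerate}
\item If $\dim_H\Lambda\le1$, the set of $n$--gons for which $\Sg_H$ is a SFT has
full measure and contains an open dense set.
\item If $\dim_H\Lambda>1$, then in every neighborhood of every point of $\Lambda$
there is a set of convex $n$--gons of positive measure for which $\Sg_H$ is not
sofic.
\end{enumerate}
\end{theorem}

\begin{proof}
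We recall the dimension theory of $\Lambda$; see \cite{MM}, \cite[Chapter 4]{PT}
and \cite[\S\S20, 22]{Pe}. Let $d^u$ and $d^s$ be the numbers for which the
potentials $-d^u\log\|Df|_{E^u}\|$ and $d^s\log\|Df|_{E^s}\|$ have zero pressure,
and let $\mu^u$ and $\mu^s$ be their Gibbs states on $\hS$. Then
$d:=\dim_H\Lambda=d^u+d^s$. On an unstable slice of a Markov rectangle, the
marginal of $\mu^u$ on the future gives balls of radius $r$ a mass comparable to
$r^{d^u}$. The analogous statement holds for $\mu^s$ and stable slices. Since the
holonomies are Lipschitz, each rectangle is bi-Lipschitz to the product of its two
slices.

Let $\mu$ be the probability measure with $\mu[a]_m$ equal to a constant multiple
of $\mu^s(a_{-m}\dots a_0)\,\mu^u(a_0\dots a_m)$. It is doubling by the Gibbs
property, and the facts above give
\begin{equation}\label{regular}
C^{-1}r^d\le\pi_*\mu(B(x,r))\le Cr^d\qquad(x\in\Lambda,\ 0<r\le1).
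\end{equation}
If $d>1$ we apply Theorem \ref{large}.

Suppose $d\le1$ and let $X\subsetneq\Lambda$ be closed and invariant. Then some
admissible word $w$ does not occur in $\pi^{-1}X$. Conditionally on any cylinder
$[a]_l$, the word $w$ appears in the next $q+|w|$ coordinates with probability at
least $c^{q+|w|}$, where $q$ is the number of symbols. Hence $\pi_*\mu(X)=0$. The
lower bound in \eqref{regular} implies $\mathcal H^d(X)\le C\pi_*\mu(X)=0$. So
$\mathcal H^1(X)=0$, and Theorem \ref{small} and the remark after it apply.
\end{proof}

\begin{theorem}\label{attractor}
Let $f$ be $C^2$ and let $\Lambda$ be an attractor or a repeller, in any dimension
$s\ge2$. Then the conclusion of Theorem \ref{large} holds.
\end{theorem}

\begin{proof}
Passing to $f^{-1}$ if necessary, we may assume that $\Lambda$ is an attractor.
Let $\mu$ be the Gibbs state of $-\log|\det Df|_{E^u}|$. Then $\pi_*\mu$ is the
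SRB measure. Its conditional measures on the unstable plaques of any Markov
partition have bounded densities with respect to leaf volume \cite{B,PS}. In
particular a subset of a plaque of diameter $\rho$ has conditional measure at most
$C\rho$.

Fix a small $\e$ and use plaques of diameter much smaller than $\e$. The points
which follow a given orbit within $\e$ for $l$ forward steps meet each plaque in a
set of diameter at most $C\lambda^{-l}$, for some $\lambda>1$. So they have
measure at most $C\lambda^{-l}$. By invariance the same bound holds for $l$
backward steps.

Let $x\in\Lambda$. If a plaque meets $B(x,r)$, all its points follow the backward
orbit of $x$ within $\e$ for at least $c'\log(1/r)$ steps, where $c'>0$ is a
constant and $r$ is small. The union of these plaques thus has measure at most
$Cr^\alpha$ for some $\alpha>0$. On each of them the ball has conditional measure
at most $Cr$. This gives \eqref{frostman} with $t=1+\alpha$.
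\end{proof}

\section{Small holes in tori}

In this section $f$ is an Anosov diffeomorphism of $\T^s$. By the theorem of
Franks and Manning \cite[Theorem 18.6.1]{KH}, $f$ is topologically conjugate to a
hyperbolic automorphism. In particular $\Lambda=\T^s$ is a basic set, and all
stable and unstable manifolds are dense. We write $W^s_R(p)$ for the closed disc
of radius $R$ around $p$ in $W^s(p)$.

\subsection{The two dimensional torus}

We say that a hole $H\subset B(z,r)$ is $\kappa$--\emph{slanted} if $\bH$ contains
a $C^1$ arc of length at least $\kappa r$ which makes an angle at least $\kappa$
with both $E^s$ and $E^u$, and which has $H$ on one side and the complement of
$\cH$ on the other. The next theorem has no exceptional set of holes.

\begin{theorem}\label{two}
Let $f$ be a $C^2$ Anosov diffeomorphism of $\T^2$, let $z$ be a nonperiodic point
and let $0<\kappa\le1$. If $r$ is sufficiently small, then $\Sg_H$ is not sofic
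for any $\kappa$--slanted hole $H\subset B(z,r)$.
\end{theorem}

\begin{proof}
Let $\gamma$ be a compact subarc of length $\kappa r/2$ in the interior of the
given arc, and let $B:=\overline{B(z,3r)}$. We write $|I|$ for the length of an
arc. There are constants $\delta>0$, $C>1$ and $\lambda>1$, depending only on $f$
and $\kappa$, such that for all arcs $I'\subset I\subset\gamma$ and all $k,l\ge0$:
\begin{itemize}
\item[(a)] $C^{-1}\lambda^l|f^kI|\le|f^{k+l}I|\le C^l|f^kI|$;
\item[(b)] if $|f^kI|\le\delta$, then $|f^kI'|/|f^kI|$ and $|I'|/|I|$ differ by a
factor of at most $C$;
\item[(c)] if $|f^kI|\le\delta$, then $f^kI\cap B$ lies in a subarc of $f^kI$ of
length at most $Cr$.
\end{itemize}
Indeed, the image under $Df^k$ of a unit tangent vector of $\gamma$ has length
comparable to $\|Df^k|_{E^u}\|$, and its angle with $E^s$ is bounded below. This
gives (a). Statement (b) is the usual distortion estimate for the H\"older
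function $\log\|Df|_{E^u}\|$. Statement (c) holds because a short piece of
$f^k\gamma$ near $z$ is uniformly transverse to the fixed direction $E^s(z)$. The
same statements hold for $f^{-1}$.

Choose $N$ with $\lambda^N\ge6C(N+1)$ and put $\eta:=\delta C^{-N}$. Then choose
an integer $m\ge2NC^2$ so large that
\begin{equation}\label{game}
2\ell(C^3+2)\le m-3,\qquad\text{where }
\ell:=\lceil\log(C^2m)/\log\lambda\rceil.
\end{equation}
Choose a periodic point $p$ whose orbit $O$ satisfies
$z\notin W^s(O)\cup W^u(O)$. Since $W^s(p)$ is dense, there is an $R$, independent
of $r$ and $H$, such that every subarc of $f^k\gamma$, $k\ge0$, of length $\eta$
meets $W^s_R(p)$. The forward iterates of $W^s_R(p)$ lie in a compact subset of
$W^s(O)$, and we take $r$ so small that $B$ misses this set. We do the same for
$f^{-1}$.

For an arc $I\subset\gamma$ let $k^\pm(I)\ge1$ be the least $k\geq 0$ with
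$|f^{\pm k}I|\ge mr$. Call $I$ \emph{safe} if $f^{\pm i}I\cap B=\emptyset$ for
$0<i<k^\pm(I)$, for both signs. By (a) the numbers $k^\pm(\gamma)$ are bounded
independently of $r$. As $z$ is not periodic, $\gamma$ is safe for small $r$.

\smallskip
\emph{Step 1. A safe arc contains a point $u\in W^s(O)$ with $f^iu\notin B$ for
all $i\ge1$, and a point $v\in W^u(O)$ with $f^{-i}v\notin B$ for all $i\ge1$.}

Suppose that $f^iI\cap B=\emptyset$ for $0<i<k$, and that $J:=f^kI$ has length at
least $mr$. This holds for a safe arc with $k=k^+(I)$. If $|J|\ge\eta$, we take
$u\in I$ with $f^ku\in W^s_R(p)$. Otherwise, by (a) and (c), the points of $J$
which lie in $B$ at one of the times $0,\dots,N-1$ are covered by $N$ arcs of
length at most $C^2r$. Their total length is at most $|J|/2$, so $J$ contains a
closed arc $J'$ of length $|J|/(3N+3)$ which avoids them. By the choice of $N$ we
have $|f^NJ'|\ge2|J|$. Replace $I$ by $f^{-k}J'$ and $k$ by $k+N$. After finitely
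many repetitions the length exceeds $\eta$. The point $v$ is found in the same
way.

\smallskip
\emph{Step 2. If a safe arc $I$ is divided into $m$ equal parts, at least three of
them are safe.}

Put $k:=k^+(I)$. For $k\le i<k+\ell$ we have
$$mr/C\le|f^iI|\le C^{\ell+1}mr\le\delta,$$
provided $r$ is small. Each part $I'$ has $|f^kI'|\ge r/C$ by (b), and so
$k^+(I')\le k+\ell$ by (a). For each of the $\ell$ times $i$, statements (b) and
(c) show that $I\cap f^{-i}B$ lies in an arc of length at most $C^3|I|/m$. This
arc meets at most $C^3+2$ parts. The same count applies to $f^{-1}$, and the claim
follows from \eqref{game}.

\smallskip
Thus every safe arc contains two disjoint safe parts. Starting from $\gamma$ we
obtain a Cantor set $\Gamma\subset\gamma$, each point of which lies in arbitrarily
short safe arcs.

For nearby points let $\langle v,u\rangle$ be the intersection of
$W^u_{\rm loc}(v)$ and $W^s_{\rm loc}(u)$. In a product chart for the two
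foliations $\gamma$ is the graph of a strictly monotone function. Therefore, for
distinct nearby points $v,u\in\gamma$, the point $\langle v,u\rangle$ lies in $H$
for one order of $v$ and $u$ along $\gamma$, and outside $\cH$ for the other.

\smallskip
\emph{Step 3. Every $x\in\Gamma$ is a limit of free periodic points.}

Let $I$ be a very short safe arc containing $x$, and let $I_1,I_2$ be disjoint
safe parts of $I$. Take $u_i,v_i\in I_i$ as in Step 1. One of the points
$\langle v_1,u_2\rangle$ and $\langle v_2,u_1\rangle$ lies outside $\cH$; call it
$y$. It is homoclinic to $O$. Its forward and backward orbits stay within $r$ of
those of the corresponding points $u_i$ and $v_j$, so $f^ky\notin B(z,2r)$ for
$k\ne0$. Hence $y$ is free. Since $y\to x$ as $|I|\to0$, Lemma \ref{closing}(2)
gives the claim.

\smallskip
\emph{Step 4.} Suppose that $\Sg_H$ is presented by a finite labeled graph. Take
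infinitely many distinct points $x_j\in\Gamma$, codes $a^j\in\Sg_H$ for them, and
paths with these labels. Passing to a subsequence, we may assume that the $a^j$
converge and that all the paths are at the same vertex at time zero. Then the past
of $a^i$ followed by the future of $a^j$ is again an element of $\Sg_H$. For large
$i\ne j$ it projects to $\langle x_i,x_j\rangle$. So both $\langle x_i,x_j\rangle$
and $\langle x_j,x_i\rangle$ belong to $\Om_H$. One of them lies in $H$, a
contradiction.
\end{proof}

\begin{corollary}\label{proportion}
Let $f$ be a $C^2$ Anosov diffeomorphism of $\T^2$ and $n\ge3$. There is a
nonempty open subset of $\Cn$ on which $\Sg_H$ is never sofic. Among the holes in
$\Cn$ of diameter less than $r$, the proportion for which $\Sg_H$ is sofic tends
to zero as $r\to0$.
\end{corollary}

\begin{proof}
Write $H=z+\rho Q$, where the polygon $Q$ has diameter one and the barycenter of
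its vertices is the origin. For almost every pair $(z,Q)$ the point $z$ is
nonperiodic and $Q$ has a side which is parallel to neither $E^s(z)$ nor $E^u(z)$.
Then there is a $\kappa>0$ such that for all small $\rho$ the hole $H$, and all
holes sufficiently near it, are $\kappa$--slanted in $B(z,2\rho)$. Theorem
\ref{two} gives the first assertion. In these coordinates Lebesgue measure is the
product of a finite measure in $(z,Q)$ with $\rho^{2n-3}d\rho$, so the second
assertion follows by dominated convergence.
\end{proof}

\noindent
Remark: Theorem \ref{two} also applies to every sufficiently small round disc
centered at a nonperiodic point.

\subsection{Higher dimensional tori}

\begin{theorem}\label{high}
Let $f$ be an Anosov diffeomorphism of $\T^s$, $s\ge3$. There is an $\e>0$ such
that $\bH\cap\Om_H\ne\emptyset$ for every hole $H$ of diameter less than $\e$.
\end{theorem}

\begin{proof}
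By compactness it suffices to find, for each point $z$, a closed ball $B$ around
$z$ such that the conclusion holds whenever $\cH\subset\operatorname{int}B$. This
statement is invariant under conjugacy and under replacing $f$ by $f^{-1}$. So we
may assume that $f$ is a linear automorphism with $\dim E^u\ge2$. Choose a
Euclidean norm for which $E^u\perp E^s$, $f$ contracts $E^s$, and
$\lambda|v|\le|fv|\le L|v|$ on $E^u$ with $\lambda>1$. Let $3\delta$ be the length
of the shortest nonzero lattice vector.

Choose a periodic point $p$ whose orbit $O$ satisfies $z\notin W^s(O)$. Then
choose $N\geq 1$, $\eta>0$ and $\theta$ with
$$9N\lambda^{-N}\le1,\qquad 4\eta<d(z,O),\qquad 3\eta<\delta L^{-N},\qquad
\theta:=3\eta\lambda^{-N}.$$
There is an $R$ such that every unstable disc of radius $\eta$ meets $W^s_R(p)$.
Let $B$ be a closed ball around $z$ of radius $r\le\min(\theta,\delta)$ which
misses all forward iterates of $W^s_R(p)$. Note that $d(B,O)>3\eta$. Call a point
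$x$ \emph{bad} if $f^k(x+v)\in B$ for some $0\le k<N$ and some $v\in E^u$ with
$|v|\le\theta$.

We claim that every path in an unstable leaf can be moved within the leaf, by at
most $\eta$ at each point, to a path without bad points. A leaf meets $B$ in discs
of radius at most $r$ whose centers are at least $\delta$ apart in the leaf. Hence
the bad points of a leaf are covered by $N$ families of closed balls of radius
$2\theta$, the centers in each family being at least $\delta L^{-N}$ apart. Keep
the finitely many balls which come within $\eta$ of the path. As long as two balls
intersect, replace them by one ball which contains both and whose radius is at
most the sum of their radii. A ball made from at most $2N$ original balls has
diameter at most $8N\theta<\delta L^{-N}$. It therefore contains at most one ball
of each family, and so it is made from at most $N$. By induction we end with
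disjoint closed balls of radius at most $2N\theta$. Enlarge them slightly, keeping
them disjoint. Since $\dim E^u\ge2$, an arbitrarily small perturbation of the path
misses their centers. Projecting radially to their boundaries we obtain the
required path, with a total displacement less than $3N\theta\le\eta$. This proves
the claim.

Now let $\cH\subset\operatorname{int}B$. Since $W^u(p)$ is dense, it contains a
path $\gamma_0:[0,1]\to W^u(p)$ from $p$ to a point of $H$. Choose $n_0$ so large
that the closed ball of radius $2\eta\lambda^{-n_0}$ around $\gamma_0(1)$ lies in
$H$, and put $n_j:=n_0+jN$. Using the claim, define paths $\gamma_j$ in $W^u(p)$
inductively so that $f^{n_j}\gamma_{j+1}$ has no bad points and
$|f^{n_j}(\gamma_{j+1}-\gamma_j)|\le\eta$. These paths converge uniformly to a
path $\gamma$, and
\begin{equation}\label{push}
|f^{n_0}(\gamma-\gamma_0)|\le2\eta,\qquad
|f^{n_j}(\gamma-\gamma_{j+1})|\le2\eta\lambda^{-N}<\theta .
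\end{equation}
By the second inequality $f^k\gamma$ misses $B$ for all $k\ge n_0$. By the first,
$\gamma(1)\in H$, while $f^k\gamma(0)$ is within $2\eta$ of $O$ for $k\le n_0$. So
the whole orbit of $\gamma(0)$ misses $B$. Moreover, there is an $n'$ such that
$f^k\gamma$ is within $\eta$ of $O$ for all $k\le-n'$. Thus only finitely many
iterates of $\gamma$ can meet $\cH$, and there is a least $t_*$ for which the
orbit of $\gamma(t_*)$ meets $\cH$. We have $t_*>0$.

Fix $t<t_*$. For each $j$ choose $v_j\in E^u$ with $|f^{n_j}v_j|\le\eta$ such that
$y_j:=\gamma(t)+v_j$ satisfies $f^{n_j}y_j\in W^s_R(p)$. Then $y_j$ is homoclinic
to $O$, and $y_j\to\gamma(t)$. We check that $y_j$ is free for large $j$. At times
$k\ge n_j$ it is outside $B$ by the choice of $r$. For $i<j$, \eqref{push} gives
$$|f^{n_i}(y_j-\gamma_{i+1}(t))|\le2\eta\lambda^{-N}+\eta\lambda^{-N}=\theta,$$
so it is outside $B$ at times $n_i\le k<n_{i+1}$. At times $k\le-n'$ it is within
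$2\eta$ of $O$. At the finitely many remaining times it is outside $\cH$ because
$\gamma(t)$ is.

By Lemma \ref{closing}(2), $\gamma(t)$ is a limit of free periodic points. Letting
$t\to t_*$ we see that so is $\gamma(t_*)$. Its orbit therefore lies in $\Om_H$
and meets $\cH\setminus H=\bH$.
\end{proof}

\begin{corollary}\label{translates}
Let $f$ and $\e$ be as in Theorem \ref{high}.
\begin{enumerate}
\item Among the holes in $\Cn$ of diameter less than $\e$, those for which $\Sg_H$
is sofic form a meager null set.
\item If $H$ is any hole of diameter less than $\e$, then $\Sg_{H+a}$ is sofic
only for a meager set of $a\in\T^s$.
\end{enumerate}
\end{corollary}

\begin{proof}
Part 1) follows from Theorem \ref{alternative}. If 2) fails, there are a sofic
subshift $S$ and a nonempty open set $W$ such that $\Sg_{H+a}=S$ for a dense set
of $a\in W$. The condition $(H+a)\cap\pi(S)=\emptyset$ is closed in $a$, so it
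holds on all of $W$. For $a\in W$ each point of $\cH+a$ lies in $H+a'$ for some
$a'\in W$. Hence $\cH+a$ misses $\pi(S)$, which contradicts Theorem \ref{high}.
\end{proof}

Translation is continuous in the Hausdorff metric. So 2) shows that for $s\ge3$ no
nonempty open set of small holes consists of holes of finite type. This is in
contrast with the two dimensional result \cite[Theorem 5.3]{BKT}.

\medskip
\noindent
Remark: we have not settled two questions. First, for $s\ge3$ we do not know
whether the threshold $\dim_H\Lambda=1$ is correct for every basic set. The proof
of Theorem \ref{surface} works in any dimension as soon as a doubling measure
satisfies \eqref{regular}, but for a nonconformal horseshoe with
$\dim_H\Lambda>1$ we cannot always verify even \eqref{frostman}. Second, for a
surface horseshoe of dimension greater than one we obtain a set of nonsofic holes
of positive measure, but not an open set. An open set would require a stable
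intersection of Cantor sets, and the theorem of \cite{MY} provides these only for
generic pairs.

\end{document}
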